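\documentclass{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\pr}{\prec_{\sf right}}
\newcommand{\wk}{\ll_{\sf right}^{\partial+P}}
\newcommand{\lk}{\operatorname{lk}}

\title[Overtwisted polygons]{Overtwisted polygons, right-veering transverse links and virtual looseness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ito and Kawamuro asked which property of a transverse link corresponds to the right-veering property of its closed braid representatives. We show that it is the absence of overtwisted polygons, and that it can be tested in any one open book. The answer they suggested, universal non-looseness, fails: there is a right-veering hyperbolic knot in the standard contact sphere such that every non-trivial covering of its complement is overtwisted.
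\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\xi)$ be a closed contact 3-manifold supported by an open book $(S,\phi)$. Every transverse link $\T$ in $M$ is represented by a closed braid $L$ \cite{Ben,Pav}, and $L$ determines a mapping class $\phi_L$ of the punctured page. One would like to read the contact topology of $(M,\xi,\T)$ from the way $\phi$ and $\phi_L$ move arcs.

Two such translations are known. Honda, Kazez and Mati\'c \cite{HKM} proved that $\xi$ is tight exactly when all its open books are right-veering. Ito and Kawamuro \cite{IK-qveer} proved that $\T$ is \emph{non-loose}, meaning that its complement is tight, exactly when all its closed braid representatives have a weaker property called quasi-right-veering.

The right-veering property of closed braids has had no such translation. Call $\T$ \emph{right-veering} if $\phi_L$ is right-veering for every representative $L$ in every supporting open book. A non-right-veering representative makes the transverse invariants in knot Floer homology \cite{BVV} and, for classical braids, in Khovanov homology \cite{BG} vanish; see also \cite{Pla}. It makes every fully ramified branched covering overtwisted \cite{IK-branch}. If $M$ has no $S^1\times S^2$ summand, it also makes $\T$ \emph{virtually loose}, that is, some finite covering of the complement is overtwisted \cite{IK-branch}. This led Ito and Kawamuro to the following.

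\begin{question}[{\cite[\S1]{IK-branch}}]\label{q:main}
Which property of transverse links corresponds to the right-veering property of closed braids? Is it universal non-looseness, that is, tightness of all coverings of the complement?
\end{question}

We answer both parts. The first answer concerns disks whose boundary is positively transverse except along some sides, where it runs backwards along $\T$. We call such a disk an \emph{overtwisted polygon} if it has more negative elliptic than negative hyperbolic points (Definition~\ref{def:polygon}). When there are no sides on $\T$, this is the failure of the Bennequin--Eliashberg inequality.

\medskip
\noindent{\bf Theorem~\ref{thm:main}.}
{\em For a non-empty transverse link $\T$ in a closed connected contact 3-manifold, the following are equivalent.
\begin{enumerate}
\item In some supporting open book, $\T$ has a non-right-veering representative.
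\item In some supporting open book, $\T$ has a weakly $(N,0)$-twist left-veering representative for some $N$.
\item $\T$ has an overtwisted polygon.
\item In every supporting open book, $\T$ has a non-right-veering representative.
\end{enumerate}}
\medskip

Condition (4) has no counterpart in the two earlier criteria, where the open book must be allowed to change. In $(S^3,\xi_{std})$ it says that classical braids suffice. Figure~\ref{table} compares the three criteria.

\begin{figure}[h]
\begin{tabular}{|c|c|c|}\hline
Property & All monodromies are & No disk with $e_->h_-$ among\\ \hline
$\xi$ is tight & right-veering \cite{HKM} & disks in $M$\\
$\T$ is non-loose & quasi-right-veering \cite{IK-qveer} & disks in $M\setminus\T$\\
$\T$ is right-veering & right-veering & polygons for $\T$ (Theorem~\ref{thm:main})\\ \hline
\end{tabular}
\caption{Veering properties and the Bennequin--Eliashberg inequality.}\label{table}
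\end{figure}

The second part of Question~\ref{q:main} has a negative answer, even for hyperbolic knots in the standard sphere. In our examples we determine exactly which coverings are tight.

\medskip
\noindent{\bf Theorem~\ref{thm:covers}.}
{\em For each $w\geq1$ there is a right-veering hyperbolic transverse knot $K_w$ in $(S^3,\xi_{std})$ with the following properties.
\begin{itemize}
\item[(a)] If $d$ divides $w$, the $d$-fold cyclic branched covering of $K_w$ is weakly fillable. In particular, the $d$-fold cyclic covering of the complement is tight.
\item[(b)] Every other connected covering of the complement is overtwisted.
\end{itemize}}
\medskip

Thus $K_1$ is right-veering although none of its non-trivial coverings, branched or not, is tight. The knot $K_3$ has an overtwisted double branched covering and a fillable triple branched covering.

Our starting point is the twist left-veering arc systems of Ito and Kawamuro \cite{IK}. They turn a sequence of arc systems into the movie of an overtwisted disk, and they observe that intersections between arcs may disappear in a covering. We use these ideas in two ways. For Theorem~\ref{thm:main} we run the movie with arcs that end at punctures, without passing to a covering, and obtain a polygon. For Theorem~\ref{thm:covers} we use a 2-arc system whose arcs collide away from the punctures, so that only a covering can separate them.

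Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:polygon} constructs polygons from arc systems, and Section~\ref{sec:braid} constructs non-right-veering braids from polygons. Section~\ref{sec:lift} describes the 2-arc system, and Section~\ref{sec:covers} proves Theorem~\ref{thm:covers}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Open books and closed braids}

Contact structures are cooriented and transverse links are positively oriented. Characteristic foliations are oriented so that positive elliptic points are sources; they then exit along a positively transverse boundary. We write $e_\pm$ and $h_\pm$ for the numbers of elliptic and hyperbolic points of each sign. A disk with positively transverse boundary has $sl=-1+2(e_--h_-)$, so in a tight manifold it satisfies $e_-\leq h_-$ \cite{El}. For Gray stability, isotopy extension and the elimination lemma we refer to \cite{Ge}.

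Let $\theta$ be the page function of a supporting open book. Choose a compatible contact form $\alpha$ that equals $dz+r^2d\theta$ near the binding. Let $\rho$ be a non-decreasing function of $r$ that equals $r^2$ near the binding and is constant farther away. Then
\[
\xi_K=\ker(\alpha+K\rho\,d\theta),\qquad K\geq0,
\]
is a family of contact structures. Away from the binding it converges to the tangent planes of the pages. A closed braid is transverse to $\xi_K$ for large $K$, and Gray stability turns it into the transverse link it represents. A Legendrian curve in a page is Legendrian for all $K$.

We write $M=S\times[0,1]/\!\sim$, with $(x,1)\sim(\phi_L(x),0)$, so that the closed braid is $P\times[0,1]$ for the set $P$ of punctures. The pages are denoted by $S_t$.

\subsection{Arc systems and twist left-veering}

We recall the notions of \cite[\S\S3, 7]{IK}. An \emph{arc} is embedded, starts at a base point on $\partial S$, ends on $\partial S\cup P$, and otherwise avoids $\partial S\cup P$. We write $\gamma\pr\gamma'$ if the arcs are not isotopic and, in minimal position, $\gamma'$ leaves their common base point on the right of $\gamma$. A mapping class $\phi$ is \emph{non-right-veering} if $\phi(\gamma)\pr\gamma$ for some arc ending on $\partial S$.

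An \emph{$N$-arc system} consists of $N$ disjoint arcs. An \emph{elementary move} replaces one of its arcs by an arc that starts at the same base point, lies on its right, and meets the system nowhere else. Disjointness always includes the endpoints, also at punctures. We write $\Gamma\wk\Gamma'$ if a non-empty sequence of elementary moves leads from $\Gamma$ to $\Gamma'$.

Let $\Gamma=(\gamma_1,\dots,\gamma_N)$ have base points $v_i$ and end on $\partial S$. A \emph{boundary based region} is an embedded $2N$-gon $R$ with corners $v_1,q_1,\dots,v_N,q_N$ whose interior misses $\phi(\Gamma)$. Its oriented boundary runs forwards along $\phi(\gamma_i)$ from $v_i$ to $q_i$, then backwards along $\gamma_{i+1}$ to $v_{i+1}$. The \emph{left twist} $\phi^{tw}(\Gamma)$ consists of the arcs that follow $\gamma_i$ to $q_{i-1}$ and continue along $\phi(\gamma_{i-1})$.

For $N\geq2$, the class $\phi$ is \emph{weakly $(N,0)$-twist left-veering} if some $\Gamma$ has a boundary based region without punctures and satisfies $\phi^{tw}(\Gamma)\wk\Gamma$. For $N=1$ there is no region, $\phi^{tw}=\phi$, and the condition is $\phi(\gamma)\wk\gamma$.

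The next lemma is essentially in \cite{IK-qveer} and \cite[\S7]{IK}. We include a proof because of our convention on endpoints.

\begin{lemma}\label{lem:arcs}
\begin{enumerate}
\item If $\gamma\pr\gamma'$ then $\gamma\wk\gamma'$.
\item If $\phi(\gamma)\pr\gamma$ for an arc ending at a puncture, then $\phi$ is non-right-veering.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \cite{HKM}, applied to $S$ with a disk removed around each puncture, $\gamma$ and $\gamma'$ are joined by a $\pr$-increasing sequence in which consecutive arcs have disjoint interiors. So we may assume that $\gamma$ and $\gamma'$ meet exactly in their base point $v$ and a common endpoint $e$.

Let $\Omega$ be the component of $S\setminus(\gamma\cup\gamma')$ that lies between the arcs at $v$. If $\Omega$ contains a puncture or a segment of $\partial S$, insert an arc in $\Omega$ ending there. Otherwise $\Omega$ is bounded by $\gamma\cup\gamma'$ and has positive genus. Using a handle, choose arcs $\delta_1,\delta_2$ in $\Omega$ from $v$ to $e$, with disjoint interiors, such that $\delta_1$ starts on the left of $\delta_2$ and arrives on its right. If $e\in\partial S$, move the end of $\delta_1$ slightly to the right and that of $\delta_2$ slightly to the left. If $e$ is a puncture, let $\delta_1$ pass it on the right and $\delta_2$ on the left, and continue them in parallel to $\partial S$ outside $\Omega$. Then $\gamma,\delta_1,\delta_2,\gamma'$ are related by elementary moves.

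(2) Let $\gamma^*$ follow $\gamma$, circle the puncture clockwise and return to $\partial S$. Then $\gamma^*\pr\gamma$. No arc ending at a puncture lies strictly between the two, since it would be trapped spiralling around the end of $\gamma$. Hence $\phi(\gamma^*)\pr\phi(\gamma)\pr\gamma^*$.
\end{proof}

\section{Overtwisted polygons and twist left-veering monodromies}\label{sec:polygon}

\begin{definition}[Overtwisted polygon]\label{def:polygon}
A \emph{polygon} for $\T$ is an oriented embedded disk $\Pi\subset M$ with $2k\geq0$ convex corners such that:
\begin{itemize}
\item[(i)] $\Pi\cap\T$ consists of $k$ alternate sides, the \emph{link sides}, on which the orientations of $\partial\Pi$ and $\T$ are opposite;
\item[(ii)] the rest of $\partial\Pi$, the \emph{free sides}, is positively transverse to $\xi$.
\end{itemize}
It is \emph{overtwisted} if $e_->h_-$ after a generic perturbation of its interior.
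\end{definition}

The number $e_--h_-$ is the algebraic count of negative tangencies with $\xi$, so it does not depend on the perturbation. The characteristic foliation enters along the link sides and exits along the free sides. Leaves that enter near a corner exit near the same corner.

\begin{proposition}\label{prop:movie}
If $\phi_L$ is weakly $(N,0)$-twist left-veering, then the transverse link represented by $L$ has an overtwisted polygon.
\end{proposition}

\begin{proof}
We adapt the movie in the proof of \cite[Theorem 4.1]{IK}; see \cite{IK-obf} for open book foliations. Fix elementary moves from $\phi_L^{tw}(\Gamma)$ to $\Gamma$. After small displacements, no two of the arcs introduced by the moves end at the same point of $\partial S$.

Each slice $\Pi\cap S_t$ contains $N$ \emph{main leaves} ending at the base points, which are negative elliptic points. The other endpoints on $\partial S$ are positive elliptic points. While such a point is not used by a main leaf, it carries a short \emph{auxiliary leaf} whose other end is free. In $S_0$ the main leaves form $\phi_L(\Gamma)$.

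(Step 1) As in \cite{IK}, introduce $N-1$ negative hyperbolic points whose describing arcs lie in the boundary based region. They change the main leaves into $\phi_L^{tw}(\Gamma)$. The region has no punctures, so no leaf meets $L$.

(Step 2) Realize each move $\gamma\to\gamma'$ as follows. Extend an auxiliary leaf from the endpoint of $\gamma'$ along $\gamma'$, almost to the base point. If this endpoint is a puncture, the leaf is born there from a single point. Join it to $\gamma$ by a hyperbolic point, which is positive because $\gamma'$ is on the right, again as in \cite{IK}. The main leaf becomes $\gamma'$, and an auxiliary leaf now issues from the endpoint of $\gamma$. Retract it to a short leaf if that endpoint is on $\partial S$, and to a point if it is a puncture.

In $S_1$ the main leaves form $\Gamma$, so the movie closes up to a connected embedded surface $\Pi$. The births and deaths at punctures are convex corners. Between them lie $k$ sides on $L$, and $\Pi$ meets $L$ nowhere else. The free ends trace out boundary arcs positively transverse to the pages. The sides on $L$ lie at the opposite ends of the leaves, so they are oriented against $L$.

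Each move creates one positive hyperbolic point and begins the use of one positive elliptic point or one link side. Hence $h_+=e_++k$. In the Poincar\'e--Hopf formula a link side counts as a source, so
\[
\chi(\Pi)=(e_++k+N)-(h_++N-1)=1,
\]
and $\Pi$ is a disk. For large $K$ it is a polygon in $(M,\xi_K)$. Near the binding it consists of meridian disks, and elsewhere $\xi_K$ is close to the pages. Therefore its characteristic foliation has $e_--h_-=N-(N-1)=1$.
\end{proof}

\section{From overtwisted polygons to non-right-veering braids}\label{sec:braid}

\subsection{Reduced polygons}

Call a polygon with $k\geq1$ link sides \emph{reduced} if its singular points are one negative elliptic point $v$ and $k$ positive hyperbolic points, arranged as follows. The stable separatrices of the $i$-th hyperbolic point come from link sides, and its unstable separatrices go to $v$ and to the $i$-th free side. The unstable separatrices then form a Legendrian star with center $v$ and $k$ rays, which we call the \emph{spine}.

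The next proof is a relative form of Eliashberg's basin argument \cite{El}. Similar configurations occur in Vogel's overtwisted stars \cite{Vo}.

\begin{lemma}\label{lem:reduce}
If a non-loose link has an overtwisted polygon, then it has a reduced polygon.
\end{lemma}

\begin{proof}
Among overtwisted polygons with non-degenerate singular points, choose $\Pi$ with the fewest singular points. Perturb it to have no saddle connections. It has no closed leaf, since the link is non-loose. By the Poincar\'e--Bendixson theorem, each half-leaf tends to a singular point or reaches the boundary. By the elimination lemma and minimality, no separatrix joins an elliptic and a hyperbolic point of the same sign.

Since $e_->h_-$, there is a sink $v$. Let $x_1,\dots,x_k$ be the hyperbolic points with a separatrix going to $v$. They are positive, so their stable separatrices cannot come from sources. Thus the stable manifold $a_i$ of $x_i$ is a properly embedded arc with both ends on link sides.

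Flowing to a given sink and exiting through a free side are open conditions. Hence the frontier of the basin of $v$ in $\Pi$ is $a_1\cup\dots\cup a_k$. The basin misses the free sides, so $k\geq1$. The arcs $a_i$ are disjoint and each separates $\Pi$. It follows that the closure of the basin is a $2k$-gon whose sides are alternately the $a_i$ and subarcs of link sides.

Take a short transversal to the outer unstable separatrix of $x_i$, and flow it backwards until it runs parallel to $a_i$ from link side to link side. These $k$ arcs cut out a reduced polygon.
\end{proof}

\subsection{A relative Alexander theorem}

Let $Z$ be the set of points that are not joined to the binding by a leaf of the characteristic foliation of their page. We choose $\alpha$ so that $Z$ is a complex of dimension at most two \cite{Pav,GL}. Following the leaves, the coordinates $(r,\theta,z)$ extend over $M\setminus Z$, with $\xi=\ker(dz+r^2d\theta)$.

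\begin{lemma}\label{lem:alex}
Let $G$ be a finite union of radial segments in a small meridian disk $\{z=0\}$ of the binding. Let $\T'$ be a transverse link that is positively transverse to the pages near $\T'\cap G$. Then a contact isotopy supported away from $G$ takes $\T'$ to a closed braid.
\end{lemma}

\begin{proof}
We follow \cite{Ben,Pav} and keep track of $G$. Put $\T'$ in general position away from $G$. Call a point of $\T'$ \emph{bad} if $d\theta\leq0$ there. Off $Z$, a bad point has $dz>0$. The \emph{front} is the projection to $(\theta,z)$.

A bad crossing with a surface is removed by a \emph{wrinkle}. One displaces the link along a vector field $V$, tangent to the surface and with $\alpha(V),d\theta(V)>0$, by a small amount that increases quickly at the crossing and decays slowly. We do this at the crossings with $Z$, as in \cite{Pav}, and at those with $\{z=0\}$, using $V=\partial_\theta$.

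Next consider a double point of the front at which the strand farther from the binding is bad. If the nearer strand is not bad, wrinkle the farther one in the direction of the nearer front. If both are bad, wrinkle both by the same shear $\theta\mapsto\theta+f(z)$.

Now the radial segments from the bad points to the binding miss $G$ and the rest of the link. Decreasing $r$ along a bad arc only increases $dz+r^2d\theta$, so we can pull the bad arcs arbitrarily close to the binding. There we can deform their fronts, keeping $dz>0$, into staircases whose bad steps lie in disjoint thin slabs avoiding $z=0$. Pushing each step across the binding, inside its slab, reverses its direction in $\theta$. The result is a closed braid. The moving part of the link has stayed away from $G$, so isotopy extension completes the proof.
\end{proof}

\subsection{Braiding a reduced polygon}

\begin{proposition}\label{prop:braid}
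If $\T$ has a reduced polygon, then it has a non-right-veering representative in every supporting open book.
\end{proposition}

\begin{proof}
Let $\Pi$ be the polygon. After a perturbation near the sink $v$, it coincides there with the plane $\{z=0\}$ of a Darboux chart $(\R^3,dz+r^2d\theta)$ centered at $v$. Let $G$ be its spine and $F$ the germ of $\Pi$ along $G$. Let $\T'=\T+\partial\Pi$ be the transverse link obtained by replacing the link sides with the free sides and smoothing the corners. It meets $G$ exactly at the $k$ tips.

(Step 1) \emph{The triple $(\T',G,F)$ determines $\T$.} The spine attracts the characteristic flow. So it has arbitrarily small neighborhoods $U\subset F$ that are $2k$-gons, with $k$ sides on $\T'$ and $k$ sides along which the flow enters. Any two are related by sliding the latter sides along the leaves. Hence all the links $\T'-\partial U$ are transversely isotopic to $\T'-\partial\Pi=\T$.

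Transversality is an open condition. Therefore this isotopy class is constant along any path of triples whose foliations keep the same form along the spine. By Gray stability, the contact structure may vary along the path as well.

(Step 2) \emph{Positioning $G$ and $\T'$.} By a contact isotopy, retract each ray along itself into the Darboux chart. Then shrink the chart and move it to a point of the binding. The rays become segments $\{z=0,\ \theta=\theta_i,\ r\leq r_0\}$, and $F$ still equals $\{z=0\}$ near $v$. Near each tip, deform $\T'$ into an arc of the circle $\{z=0,\ r=r_0\}$, carrying $F$ along. By Lemma~\ref{lem:alex} we may now assume that $\T'$ is a closed braid. It is then transverse to $\xi_K$ for all $K\geq0$.

(Step 3) \emph{Positioning $F$.} Along the $i$-th ray, parametrize $F$ by $(r,u)$ with
\[
\theta=\theta_i+u\,a(r)+O(u^2),\qquad z=u\,b(r)+O(u^2),
\]
where $(\theta,z)=(\theta_i+u,0)$ for small $r$ and $(\theta,z)=(\theta_i-u,0)$ for $r=r_0$. Near $G$ we have $\xi_K=\ker(dz+\kappa r^2d\theta)$ with $\kappa=1+K$. Put
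\[
f=b+\kappa r^2a,\qquad g=b'+\kappa r^2a'=f'-2\kappa ra.
\]
The singular points on the ray, other than $v$, are the zeros of $f$. At such a point the characteristic flow has eigenvalue $-f'$ along the ray and $g$ across it, so its divergence is $-2\kappa ra$. The foliation therefore has the required form exactly when
\begin{equation}\label{eq:ribbon}
f \text{ has one zero in } (0,r_0],\quad\text{and } a<0,\ g<0 \text{ at that zero.}
\end{equation}

Consider the model $\theta=\theta_i+u\cos\vartheta(r)$, $z=u\sin\vartheta(r)$, where $\vartheta$ vanishes for small $r$ and then has positive derivative up to $\vartheta(r_0)=\pi$. Here $f=0$ means that $\vartheta>\pi/2$ and $\tan\vartheta+\kappa r^2=0$. This has exactly one solution, at which $a<0$ and $g=\vartheta'(\cos\vartheta-\kappa r^2\sin\vartheta)<0$. So the model satisfies \eqref{eq:ribbon} for every $\kappa\geq1$.

Choose $\vartheta$ so that, for $\kappa=1$, the zero is at the same place as for $F$. Then \eqref{eq:ribbon} holds along the linear interpolation from $F$ to the model. By Step 1 we may replace $F$ with the model, and then increase $K$ at will.

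On the model, the open book foliation is radial near $v$ and is given by the level sets of $u\cos\vartheta$ along each ray. It has the same form as before, with the hyperbolic point at $\vartheta=\pi/2$. Choose $U$ as in Step 1 for this foliation. Then $U$ also serves for $\xi_K$ when $K$ is large. Thus $L=\T'-\partial U$ is a closed braid representing $\T$.

(Step 4) \emph{The left-veering arc.} For $\theta\neq\theta_1,\dots,\theta_k$, the leaf of $U$ that leaves $v$ in the page $\theta$ is an arc $\gamma_\theta$ ending at a puncture. It changes by isotopy except at the angles $\theta_i$. Near $\theta_i$ it is given by $z=(\theta-\theta_i)\tan\vartheta(r)$ with $\vartheta<\pi/2$. So as $\theta$ passes $\theta_i$, its end jumps from a puncture with $z<0$ to one with $z>0$. The two arcs can be made disjoint away from $v$. The pages are oriented by $dz\wedge dr$, so the jump is to the right.

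Since $k\geq1$, the arc in $S_0$ lies strictly on the left of the arc $\gamma$ in $S_1$. That is, $\phi_L(\gamma)\pr\gamma$, and Lemma~\ref{lem:arcs}(2) applies.
\end{proof}

\begin{theorem}\label{thm:main}
For a non-empty transverse link $\T$ in a closed connected contact 3-manifold, the following are equivalent.
\begin{enumerate}
\item In some supporting open book, $\T$ has a non-right-veering representative.
\item In some supporting open book, $\T$ has a weakly $(N,0)$-twist left-veering representative for some $N$.
\item $\T$ has an overtwisted polygon.
\item In every supporting open book, $\T$ has a non-right-veering representative.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:arcs}(1) gives (1)$\Rightarrow$(2), Proposition~\ref{prop:movie} gives (2)$\Rightarrow$(3), and (4)$\Rightarrow$(1) is clear. For non-loose links, (3)$\Rightarrow$(4) follows from Lemma~\ref{lem:reduce} and Proposition~\ref{prop:braid}.

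A loose link is a transverse stabilization. Indeed, connected sum with the boundary of an overtwisted disk destabilizes a Legendrian approximation, with either sign. So in any open book the link is represented by a negatively stabilized braid. This is the case $k=1$ of the braid in Step 4 above, and it is non-right-veering.
\end{proof}

Plamenevskaya's invariant $\psi$ in Khovanov homology vanishes for non-right-veering classical braids \cite{BG}. We can now remove the restriction on the open book.

\begin{corollary}\label{cor:psi}
A transverse link in $(S^3,\xi_{std})$ with $\psi\neq0$ has no overtwisted polygon, and all its representatives in all supporting open books are right-veering.
\end{corollary}

\section{A 2-arc system and its lifts}\label{sec:lift}

Let $S$ be the annulus $(\R/4\Z)\times[-2,2]$ with small holes $H_1$ at $(0,1)$ and $H_2$ at $(2,-1)$. Let $c=(\R/4\Z)\times\{0\}$, and let
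\[
\phi=T_c\,T_{\partial H_1}T_{\partial H_2}
\]
be the product of right-handed Dehn twists. This is a twice stabilized Hopf band, so it supports $(S^3,\xi_{std})$.

Let $\gamma_1$ be the vertical arc from $v_1=(0,-2)$ to $H_1$, and $\gamma_2$ the vertical arc from $v_2=(2,2)$ to $H_2$. Cutting $S$ along $\Gamma=(\gamma_1,\gamma_2)$ gives an annulus. Let $\Lambda\subset S_1$ be a Legendrian realization of its core. It is the unknot with $tb=-3$ that has one stabilization of each sign. Let $N_\Lambda$ be a small standard neighborhood of $\Lambda$ and $W$ the complementary solid torus.

The following fact is known from the work of Gompf \cite[Proposition 5.1]{Go} and Honda \cite{Ho}. Our proof shows that it comes from a lifted twist left-veering system.

\begin{lemma}\label{lem:W}
Every connected covering of $W$ of degree greater than one is overtwisted.
\end{lemma}

\begin{proof}
A contact flow repelling from $\Lambda$ pushes any compact subset of $S^3\setminus\Lambda$ into $W$. So it suffices to treat a non-trivial connected covering $E\to S^3\setminus\Lambda$.

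Apart from one turn around the hole at which they end, the images of the arcs are the polygonal paths
\[
\phi(\gamma_1):(0,-2)\to(2,0)\to(4,1),\qquad
\phi(\gamma_2):(2,2)\to(0,0)\to(-2,-1).
\]
The parallelogram $R$ with vertices $v_1,(2,0),v_2,(0,0)$ is a boundary based region. Again apart from the turns, $\phi^{tw}(\gamma_1)$ is isotopic to the segment from $(4,-2)$ to $(2,-1)$, and $\phi^{tw}(\gamma_2)$ to the segment from $(2,2)$ to $(4,1)$.

Let $\delta_1$ be the segment from $v_1=(4,-2)$ to $v_2$, and let $\delta_2$ be its reverse. This segment meets $\Gamma$ and $\phi^{tw}(\Gamma)$ only at $v_1$ and $v_2$. At $v_i$ the order from left to right is $\phi^{tw}(\gamma_i),\delta_i,\gamma_i$. Thus $(\delta_1,\delta_2)$ would interpolate between $\phi^{tw}(\Gamma)$ and $\Gamma$ if its two arcs did not coincide.

For $0<t<1$, the preimage of $S_t$ in $E$ is a covering $\widetilde S\to S$. Choose a lift of $R$, and lift all the arcs starting from its two base corners. The path $\delta_1$ followed by the diagonal of $R$ is a loop freely homotopic to $c^{\pm1}$. In $H_1(S)$ we have $\pm[\Lambda]=[c]\pm[\partial H_1]\pm[\partial H_2]$, and these three curves are the cores of unlinked Hopf bands. So $c\subset S_t$ has linking number $\pm1$ with $\Lambda$, and the loop has no closed lift.

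It follows that $\widetilde\delta_1$ and $\widetilde\delta_2$ are different lifts of the segment. They are therefore disjoint, and four elementary moves in $\widetilde S$ lead from the lift of $\phi^{tw}(\Gamma)$, through $(\widetilde\delta_1,\widetilde\delta_2)$, to the lift of $\Gamma$.

Run the movie of Proposition~\ref{prop:movie} in $\widetilde S\times[0,1]$. Its first and last slices project to the same arcs in $S^3$, namely $\Gamma\subset S_1$ and short auxiliary leaves. These arcs miss $\Lambda$, and their lifts start at the same points of $E$. So the movie closes up to an embedded disk in $E$. For large $K$ it has positively transverse boundary and $e_--h_-=1$ with respect to the lift of $\xi_K$. Since $\Lambda$ is Legendrian for all $K$, Gray stability shows that $E$ is overtwisted.
\end{proof}

\section{Application to virtual looseness}\label{sec:covers}

In this section all links lie in $(S^3,\xi_{std})$. We write $\Sigma_d(\T)$ for the contact cyclic branched covering defined by $\lk(\,\cdot\,,\T)$ modulo $d$. A \emph{double} of $\T$ is the union of $\T$ with a close transverse push-off, for any framing.

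\begin{lemma}\label{lem:double}
If the double branched covering of some double of $\T$ is tight, then $\T$ is right-veering.
\end{lemma}

\begin{proof}
Otherwise, by Theorem~\ref{thm:main}, $\T$ is represented by a non-right-veering classical braid. Any double is represented by a braid in which each puncture is replaced by a small twice-punctured disk. Arcs in minimal position remain so, hence this braid is non-right-veering too. Its double branched covering is then overtwisted \cite[Theorem 6.4]{IK-branch}.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $a$ be a Legendrian arc meeting $\T$ exactly at its ends, and let $j\geq1$. One can insert $j$ positive half twists between the two strands, in any neighborhood of $a$, so that the resulting transverse link $\T_a$ has the following properties.
\begin{enumerate}
\item If $\Sigma_d(\T)$ is weakly fillable, so is $\Sigma_d(\T_a)$.
\item If some double of $\T$ has weakly fillable $\Sigma_2$, so does some double of $\T_a$.
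\end{enumerate}
\end{lemma}

\begin{proof}
By a contact isotopy, make $a$ a radial segment near the binding of the disk open book. Near the ends of $a$, deform $\T$ into orbits of $\partial_\theta$. By Lemma~\ref{lem:alex} we may assume that $\T$ is a closed braid. Rotate the two strands along a thin ellipse around $a$ during a short interval of $\theta$. If the ellipse is thin enough in the $z$-direction, the result is transverse.

After conjugation, this changes a braid $\beta$ into $\sigma_1^j\beta$. On suitable doubles it inserts $(\sigma_2\sigma_1\sigma_3\sigma_2)^j$. Inserting a positive crossing changes $\Sigma_d$ by Legendrian surgery \cite[\S3]{HKP}, and Legendrian surgery preserves weak fillability \cite{EH}.
\end{proof}

The open book $(S,T_{\partial H_1}T_{\partial H_2})$ destabilizes along $\Gamma$ to the annulus with core $\Lambda$ and trivial monodromy. So it supports the standard $S^1$-invariant contact structure on $S^1\times S^2$, whose dividing set is the equator, and $\Lambda$ is a fiber over the equator. Legendrian surgery on $c\subset S_{1/2}$ gives back $S^3$. We may thus take $N_\Lambda=S^1\times D$, where $D$ is a small disk centered on the equator.

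Let $L_w\subset N_\Lambda\subset S^3$ consist of $2w$ fibers over the northern half of $D$ and $w$ fibers over the southern half. Their transverse orientations are opposite, so $L_w$ has winding number $w$ in $N_\Lambda$.

\begin{lemma}\label{lem:Lw}
If $d\geq2$ divides $w$, then $\Sigma_d(L_w)$ is weakly fillable.
\end{lemma}

\begin{proof}
The covering is trivial over $W$, because $\lk(\,\cdot\,,L_w)=w\lk(\,\cdot\,,\Lambda)$ there. Undo the Legendrian surgery in each of the $d$ copies of $W$. The result is $S^1\times X$, where $X\to S^2$ is a $d$-fold cyclic covering branched at $3w$ points. Its contact structure is $S^1$-invariant, and its dividing set is the preimage of the equator.

The monodromy around the equator is $2w\equiv0 \pmod d$, so the dividing set has $d$ components. Both hemispheres have connected preimage, so each component is non-separating. By Niederkr\"uger and Wendl \cite[Theorem 5]{NW}, an $S^1$-invariant contact structure whose dividing curves are all non-separating is weakly fillable. Redoing the Legendrian surgeries proves the lemma.
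\end{proof}

\begin{theorem}\label{thm:covers}
For each $w\geq1$ there is a right-veering hyperbolic transverse knot $K_w$ in $(S^3,\xi_{std})$ with the following properties.
\begin{itemize}
\item[(a)] If $d$ divides $w$, then $\Sigma_d(K_w)$ is weakly fillable. In particular, the $d$-fold cyclic covering of the complement is tight.
\item[(b)] Every other connected covering of the complement is overtwisted.
\end{itemize}
\end{theorem}

\begin{proof}
We modify $L_w$ repeatedly by Lemma~\ref{lem:twist}. At each stage we have a link $\T$ and finitely many disjoint contact copies of $W$ in its complement, beginning with $W$ itself. Let $Q$ be the quotient of $\pi_1(S^3\setminus\T)$ by the normal closure of their cores.

(Step 1) \emph{The modification.} Take any smooth arc $a$ with ends on $\T$, and isotope it off the solid tori. Since $W$ misses a point of $S^3$, every Darboux ball contains an unknotted copy of $W$. Place a new small copy in the complement, and isotope $a$ so that the new core is a meridian $m$ of $a$. Approximate $a$ by a Legendrian arc. Then insert $j$ half twists in a neighborhood of $a$ that misses all the solid tori.

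Let $x,y$ be the meridians of the two strands below the twists, and $x',y'$ those above, so that $xy=x'y'$. The group of $\T$ is obtained from the group of the tangle complement by imposing $x'=x$. The group of $\T_a$ is obtained by imposing $x'=\sigma_1^j(x)$, where $\sigma_1(x)=xyx^{-1}$ and $\sigma_1(y)=x$. The loop $m$ represents $x'x^{-1}$. Hence the new $Q$ is the quotient of the old one by the relation $\sigma_1^j(x)=x$. For $j=1$ this relation is $x=y$.

(Step 2) \emph{Making $Q$ cyclic and the link connected.} The group of $L_w$ is generated by finitely many meridians. Apply Step 1 with $j=1$ along disjoint arcs that identify all of them. Then $Q$ is generated by a meridian. The core of $W$ links the link $\pm w$ times and the other cores link it zero times, so $Q=\Z/w\Z$. This remains true under further modifications. Applying Step 1 with $j=1$ to arcs joining different components, we obtain a knot $K$.

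(Step 3) \emph{Making the knot hyperbolic.} Following Myers \cite{My}, call a compact orientable Haken manifold other than a ball \emph{excellent} if it is boundary-irreducible, atoroidal and anannular. By \cite[Theorem 1.1]{My}, there is an arc $a$ with ends on $K$ such that $K\cup a$ has excellent exterior. Prepare it as in Step 1, and let $C$ be the boundary of a thin disk around $a$ that meets $K$ twice.

The exterior of $K\cup C$, cut along the twice-punctured disk, is the exterior of $K\cup a$. Its boundary consists of two pairs of pants and three annuli, all incompressible. Gluing an excellent manifold along incompressible boundary subsurfaces of negative Euler characteristic, with incompressible complement, gives an excellent manifold \cite[Lemma 2.1]{My}. So $K\cup C$ is hyperbolic by Thurston's theorem. Inserting $j=2n$ half twists is $(-1/n)$-surgery on $C$. By the hyperbolic Dehn surgery theorem, for large $n$ it gives a hyperbolic knot $K_w$.

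(Step 4) \emph{Conclusion.} Lemmas~\ref{lem:Lw} and~\ref{lem:twist}(1) give (a), since every compact subset of the unbranched covering embeds in the branched one.

The link $L_{2w}$ is a double of $L_w$, and $\Sigma_2(L_{2w})$ is weakly fillable by Lemma~\ref{lem:Lw}. So $K_w$ is right-veering by Lemmas~\ref{lem:twist}(2) and~\ref{lem:double}.

Finally, consider a tight connected covering of $S^3\setminus K_w$. By Lemma~\ref{lem:W}, the core of each copy of $W$ acts trivially on its fiber. The monodromy therefore factors through $Q=\Z/w\Z$, so the covering is cyclic of degree dividing $w$. This proves (b).
\end{proof}

By Theorem~\ref{thm:main}, the knots $K_w$ have no weakly $(N,0)$-twist left-veering representative. Hence that sufficient condition for virtual looseness \cite[\S7]{IK} is not necessary, even if the braid and the open book may vary. We end with a small counterexample to the second part of Question~\ref{q:main}.

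\begin{example}
Let $F\subset N_\Lambda$ be the Legendrian ribbon obtained by plumbing the ribbon of $\Lambda$ with a positive Hopf band. Its boundary is a transverse representative of the twist knot $7_2$, up to mirror image, with $sl=1=2g-1$. Thus $sl=s-1$, where $s$ is the Rasmussen invariant, and so $\psi\neq0$ \cite{BP}. The knot is right-veering by Corollary~\ref{cor:psi}.

The core of $W$ is non-zero in $H_1(S^3\setminus F)$ and $F$ is incompressible, so the core is non-trivial in the knot group. By residual finiteness it acts non-trivially on the fiber of some finite covering. That covering is overtwisted by Lemma~\ref{lem:W}, so the knot is virtually loose.
\end{example}

\end{document}
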